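\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title[Homotopy invariance of the basic signature]{Homotopy invariance of the
basic signature without a foliated inverse, and for singular Riemannian
foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a leaf-preserving map between transversely oriented Riemannian
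foliations of equal codimension on closed manifolds preserves basic
Lichnerowicz cohomology, the \'Alvarez class and, up to sign, the basic
signature, as soon as it is an ordinary homotopy equivalence. We also define
the basic signature of a singular Riemannian foliation and show that it is a
foliated homotopy invariant. An example on $S^5$ shows that the first result
does not extend to singular foliations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A transversally elliptic operator on the basic sections of a Riemannian
foliation of a closed manifold has a finite index, and A. El Kacimi asked for
the topological meaning of this number \cite{EK}. Index formulas were found by
J. Br\"uning, F. W. Kamber and K. Richardson \cite{BKR} and, under
assumptions on the Molino sheaf, by A. Gorokhovsky and J. Lott \cite{GL}. For
the basic signature $\sigma(M,\F)$ there is a second natural question: which
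maps preserve it?

A. El Kacimi and M. Nicolau \cite{EKN} showed that the basic cohomology of a
Riemannian foliation is a topological invariant. J. A. \'Alvarez L\'opez and
X. Masa \cite{ALM} extended this to continuous foliated homotopy equivalences.
M. Benameur and A. Rey-Alcantara \cite{BRA} proved the foliated homotopy
invariance of the basic signature for taut foliations. G. Habib and K.
Richardson \cite{HR} removed the tautness assumption, using the twisted basic
cohomology of \cite{HR2}, and proved the invariance of the \'Alvarez class as
well. In all of these results the foliations are regular, and the map has an
inverse up to homotopies that preserve leaves. For circle actions with fixed
points, J. Lott \cite{Lott} defined a signature of the quotient and proved its
invariance under equivariant homotopy equivalences.

We strengthen the theorem of Habib and Richardson in two directions. First,
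the foliated inverse is unnecessary. Let $f:(M,\F)\to(M',\F')$ send leaves
into leaves, the two foliations being Riemannian, transversely oriented and of
the same codimension. We show in Theorem \ref{main} that if $f$ is an
\emph{ordinary} homotopy equivalence, then it induces isomorphisms on all basic
Lichnerowicz cohomology groups, and
\[
\sigma(M,\F)=\varepsilon(f)\,\sigma(M',\F'),
\]
where $\varepsilon(f)=\pm1$ records the effect of $f$ on the transverse
orientation. It is even enough that the manifolds have equal dimension and
that $f$ induce isomorphisms on real cohomology with finite-dimensional local
coefficients. The analogous maps in the theory of transformation groups are
the pseudo-equivalences of T. Petrie \cite{Pe}.

Second, the foliations may be singular. We define the basic signature of a
singular Riemannian foliation so as to extend the definitions of both
\cite{HR2} and \cite{Lott}. Theorem \ref{singular} says that it is invariant
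under smooth foliated homotopy equivalences. In fact, it suffices to have
smooth foliated maps of nonzero degree in both directions. Continuous maps are
covered in the regular case, but we do not treat them in the singular case.

One would like a single theorem saying that the signature of a singular
Riemannian foliation is preserved by every foliated ordinary homotopy
equivalence between foliations of equal codimension. We show in Theorem
\ref{counter} that this is false, already for circle actions on $S^5$.

Section \ref{prelim} fixes notation and states the results that we quote. In
Section \ref{degree} we average the leafwise Jacobian of a foliated map over
the leaf closures. The average satisfies a linear differential equation, and
this shows that any foliated map of nonzero degree between regular Riemannian
foliations of equal codimension preserves the \'Alvarez class (Corollary
\ref{alvarez}). The same equation controls the singular leaves and gives
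Theorem \ref{singular}. In Section \ref{ordinary} we prove Theorem \ref{main}
by showing that such a map, lifted to a frame bundle, matches the two Molino
structures. Section \ref{examples} contains Theorem \ref{counter} and examples
concerning the other hypotheses.

\section{Preliminaries}\label{prelim}

\subsection{Riemannian foliations}

Throughout, $M$ and $M'$ are closed connected manifolds, and a prime marks an
object belonging to $M'$. We write $o_M$ for the flat orientation line bundle.

Let $\F$ be a regular Riemannian foliation of $M$, of dimension $p$ and
codimension $q$, with normal bundle $Q$. For a saturated open set $U$, let
$\Omega(U,\F)$ be the space of basic forms on $U$ and $\Omega_c(U,\F)$ the
subspace of those with compact support. A closed basic one-form $\theta$ gives
a differential $d_\theta=d+\theta\wedge$ on $\Omega(M,\F)$. Its cohomology
$H^*_\theta(M,\F)$ is the \textbf{basic Lichnerowicz cohomology}. It is
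finite-dimensional by \cite{EK}, applied on a finite covering if orientations
are lacking.

A bundle-like metric is \textbf{tense} if its mean curvature form $\kappa$ is
basic. Such metrics always exist \cite{Dom}. The form $\kappa$ is then closed,
and its basic cohomology class, the \textbf{\'Alvarez class}, is independent
of the metric and vanishes exactly when $\F$ is taut \cite{Al}.

Fix a tense metric, and suppose that $\F$ is transversely oriented on $U$. Let
$\nu$ be the transverse volume form and $\chi$ the characteristic form. We
regard $\chi$ as a $p$-form with values in $o_U$, so that $\nu\wedge\chi=\vol$
is the Riemannian density. Call a $(p+1)$-form \textbf{$\F$-trivial} if it
vanishes whenever $p$ of its arguments are tangent to the leaves. Rummler's
formula \cite{To} says that $d\chi+\kappa\wedge\chi$ is $\F$-trivial. The
product of an $\F$-trivial form with a basic $(q-1)$-form is zero. Hence, if
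$\eta$ is an $o_U$-valued $p$-form and $d\eta+\theta\wedge\eta$ is
$\F$-trivial, Stokes' theorem gives
\begin{equation}\label{stokes}
\int_U(d\gamma-\theta\wedge\gamma)\wedge\eta=0
\qquad\text{for all }\gamma\in\Omega^{q-1}_c(U,\F).
\end{equation}

We use the following parts of Molino's theory
\cite[Chapters 3--5 and Appendix D]{Mo}.
\begin{enumerate}
\item[(M1)] The leaf closures are submanifolds that partition $M$. There is a
locally constant sheaf $\mathcal C$ of finite-dimensional spaces of germs of
transverse vector fields, whose values at $x$ fill out
$T_x\overline{L_x}/T_x\F$. The local flows of these fields lie in the closure
of the holonomy pseudogroup. They therefore preserve each leaf closure, and
each basic form defined on a saturated open set.
\item[(M2)] The orthonormal frame bundle of $Q$ carries a lifted foliation of
dimension $p$, for which the transverse Levi-Civita connection form is basic.
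This foliation is \textbf{transversely parallelizable}: its conormal bundle
has a global frame of basic one-forms. The leaf closures of a transversely
parallelizable foliation of a closed manifold are the fibres of a fibre
bundle.
\item[(M3)] If all leaf closures have the same dimension, they form a
Riemannian foliation $\overline\F$. Its leaf space is a compact orbifold,
whose differential forms are the $\overline\F$-basic forms.
\end{enumerate}

By (M1), a saturated open set $U$ is a union of leaf closures. Lift
$u\in C^\infty(U)$ to the frame bundle, and average it over the fibres in (M2)
by disintegrating the product of $\vol$ and Haar measure. The result descends
to a smooth basic function $Pu$ on $U$, the basic projection of
\cite{Al,PaRi}. The value $Pu(x)$ is the mean of $u$ for a probability measure
with support $\overline{L_x}$, and
\begin{equation}\label{average}
\int_U h\,Pu\ \vol=\int_U h\,u\ \vol
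\end{equation}
whenever $h$ is basic and $hu$ is integrable. Applying $P$ to bump functions
gives nonnegative functions in $\Omega^0_c(U,\F)$ that are positive at a given
point. It follows that \eqref{average} characterizes $Pu$, and so $P$ commutes
with lifting to finite Riemannian coverings.

\subsection{Singular Riemannian foliations}

A \textbf{singular Riemannian foliation} is a singular foliation for which
some metric has the property that a geodesic orthogonal to one leaf is
orthogonal to every leaf it meets \cite[Chapter 6]{Mo}. Regular Riemannian
foliations are included. Let $p$ be the largest dimension of a leaf, and call
$q=\dim M-p$ the codimension. The leaves of dimension $p$ fill the open
\textbf{regular stratum} $M_0$, whose complement is a locally finite union of
submanifolds of codimension at least two. We call $\F$ \textbf{transversely
oriented} if its restriction to $M_0$ is.

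M. Alexandrino \cite[Theorem 1.2]{Ale} constructs, by successive blow-ups of
singular strata, a closed manifold $\widehat M$ with a regular Riemannian
foliation $\widehat\F$ and a smooth surjection $\rho:\widehat M\to M$. The map
$\rho$ sends leaves into leaves and restricts to a foliated diffeomorphism
from the dense open set $\rho^{-1}(M_0)$ onto $M_0$. We choose such a
resolution and a tense metric on $\widehat M$, and regard $M_0$ as a saturated
open subset of $\widehat M$. This defines $\kappa$, $\nu$, $\chi$ and $P$ on
$M_0$. If $\F$ is regular, we take $\widehat M=M$. For the \'Alvarez class of
a singular foliation, see \cite{RSW}.

\subsection{Twisted basic cohomology and the basic signature}

Put $\widetilde d=d-\frac12\kappa\wedge$. For a regular, transversely oriented
$\F$ of codimension $q=2\ell$, the cohomology $\widetilde H^*(M,\F)$ of
$\widetilde d$ is the \textbf{twisted basic cohomology} of \cite{HR2}. The
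basic signature is defined there as the index of the associated signature
operator. By \cite[Section 3.1]{HR}, it is independent of the metric, it
vanishes for odd $\ell$, and for even $\ell$ it is the signature of the form
\begin{equation}\label{form}
A_\F(\alpha,\beta)=\int\alpha\wedge\beta\wedge\chi
\end{equation}
on $\widetilde H^\ell(M,\F)$. We set $\sigma(M,\F)=0$ whenever $4\nmid q$.

\subsection{Known results on homotopy invariance}

A map is \textbf{foliated} if it sends each leaf into a leaf. A
\textbf{foliated homotopy equivalence} is a foliated map that has a foliated
inverse up to homotopies through foliated maps.

\begin{theorem}[\cite{HR}]\label{HRthm}
A smooth foliated homotopy equivalence between transversely oriented regular
Riemannian foliations of closed manifolds preserves the codimension, the basic
Lichnerowicz cohomology and the \'Alvarez class. It preserves the basic
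signature or changes its sign, according to its effect on the transverse
orientation.
\end{theorem}

\begin{theorem}[{\cite[Section 1]{ALM}}]\label{smoothing}
Every continuous foliated map between regular Riemannian foliations of closed
manifolds is homotopic, through foliated maps, to a smooth foliated map.
\end{theorem}

We say that $f:M\to M'$ has \textbf{nonzero degree} if $\dim M=\dim M'$, if
$f^*o_{M'}\cong o_M$, and if the degree defined by such an isomorphism is not
zero. We then fix the isomorphism. Every homotopy equivalence has degree
$\pm1$.

\section{Foliated maps of nonzero degree}\label{degree}

In this section $\F$ and $\F'$ are transversely oriented singular Riemannian
foliations.

\subsection{The basic signature of a singular foliation}

Suppose that $q=2\ell$ with $\ell$ even. Formula \eqref{form}, with the
integral taken over $M_0$, defines a symmetric bilinear form on
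\[
Z(\F)=\{\alpha\in\Omega^\ell_c(M_0,\F):\widetilde d\alpha=0\}.
\]

\begin{lemma}\label{finite}
If $\alpha\in Z(\F)$ equals $\widetilde d\gamma$ for a basic form $\gamma$ on
$M_0$ with arbitrary support, then $A_\F(\alpha,\cdot)=0$. The form $A_\F$ has
finite rank.
\end{lemma}

\begin{proof}
For $\beta\in Z(\F)$ we have
$\alpha\wedge\beta=(d-\kappa\wedge)(\gamma\wedge\beta)$, and
$\gamma\wedge\beta$ has compact support. The first claim follows from
\eqref{stokes}. Extension by zero maps $Z(\F)$ to the finite-dimensional space
$H^\ell_{-\kappa/2}(\widehat M,\widehat\F)$. By the first claim, the kernel of
this map lies in the radical of $A_\F$.
\end{proof}

\begin{definition}
Let $b^+(\F)$ and $b^-(\F)$ be the largest dimensions of subspaces of $Z(\F)$
on which $A_\F$ is positive definite and negative definite, respectively. The
\textbf{basic signature} is $\sigma(M,\F)=b^+(\F)-b^-(\F)$. If $4\nmid q$, all
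three numbers are defined to be zero.
\end{definition}

We will see in Corollary \ref{independent} that the choices made do not
matter. For regular $\F$ this is the signature of \cite{HR2,HR}. For the
orbits of a circle action it is that of \cite{Lott}, up to orientation
conventions.

\subsection{The averaged leafwise Jacobian}

\begin{lemma}\label{ode}
Let $U$ be a saturated open subset of a closed manifold carrying a regular
Riemannian foliation $\G$ with a tense metric, and suppose that $\G$ is
transversely oriented on $U$. Let $\theta\in\Omega^1(U,\G)$, and let $\eta$ be
an $o_U$-valued $p$-form such that $d\eta+\theta\wedge\eta$ is $\G$-trivial.
Define $u$ by $\nu\wedge\eta=u\,\vol$. Then $w=Pu$ satisfies
\[
dw=w\,(\kappa-\theta).
\]
In particular, the zero set of $w$ is open and closed in $U$.
\end{lemma}

\begin{proof}
Let $\gamma\in\Omega^{q-1}_c(U,\G)$. The form $d\gamma-\theta\wedge\gamma$ is
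$\nu$ times a basic function, so \eqref{stokes} and \eqref{average} give
\[
0=\int_U(d\gamma-\theta\wedge\gamma)\wedge\eta
=\int_U w\,(d\gamma-\theta\wedge\gamma)\wedge\chi .
\]
Applying \eqref{stokes} to $\chi$, $\kappa$ and $w\gamma$ gives
\[
0=\int_U(dw\wedge\gamma+w\,d\gamma-w\,\kappa\wedge\gamma)\wedge\chi .
\]
Hence the basic one-form $\zeta=dw-w(\kappa-\theta)$ satisfies
$\int_U\zeta\wedge\gamma\wedge\chi=0$. Take
$\gamma=\phi\,\overline*\zeta$, where $\overline*$ is the transverse Hodge
star and $0\le\phi\in\Omega^0_c(U,\G)$. Then $\int_U\phi|\zeta|^2\,\vol=0$,
and so $\zeta=0$. The last claim follows from uniqueness for linear ordinary
differential equations along paths.
\end{proof}

Let $f:M\to M'$ be a smooth foliated map of nonzero degree. Each component $V$
of $f^{-1}(M'_0)$ is open and saturated. The map $f:V\to M_0'$ is proper and
$M'_0$ is connected, so this map has a degree $\delta_V$. Only finitely many
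$\delta_V$ are nonzero, and their sum is $\deg f$. Call $V$ \textbf{essential}
if $\delta_V\ne0$. There is at least one essential component.

\begin{proposition}\label{jacobian}
Suppose that $\F$ and $\F'$ have the same codimension $q$, and let $V$ be
essential. Then $V\subset M_0$. Moreover, there are a positive basic function
$\mu$ on $V$ and an integer $\lambda=\pm\delta_V$ such that
\begin{equation}\label{mu}
d\log\mu=\kappa-f^*\kappa',\qquad
\int_V\mu\,f^*\omega\wedge\chi=\lambda\int_{M'_0}\omega\wedge\chi'
\end{equation}
for all $\omega\in\Omega^q_c(M'_0,\F')$.
\end{proposition}

\begin{proof}
The set $U=V\cap M_0$ is connected and has full measure in $V$, because the
singular strata have codimension at least two. Put $\eta=f^*\chi'$ and
$\theta=f^*\kappa'$. Since $f$ is foliated and both foliations have dimension
$p$, Rummler's formula on $M'_0$ shows that $d\eta+\theta\wedge\eta$ is
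$\F$-trivial on $U$. Let $u$ and $w$ be as in Lemma \ref{ode}. On $U$ we have
$f^*\omega=h\nu$ with $h$ basic, so \eqref{average} gives
\[
\delta_V\int_{M'_0}\omega\wedge\chi'
=\int_U f^*\omega\wedge\eta
=\int_U hu\,\vol
=\int_U w\,f^*\omega\wedge\chi .
\]
The left side is nonzero for a suitable $\omega$. Thus $w$ is not identically
zero, and by Lemma \ref{ode} it vanishes nowhere on $U$. Set $\mu=|w|$ and
$\lambda=\sgn(w)\delta_V$. It remains to prove that $U=V$.

Choose a finite covering $N\to\widehat M$ such that $N$ is oriented, the
lifted foliation is transversely oriented, and the pullback of $o_M$ is
trivial. Let $\tau:N\to M$ be its composite with $\rho$. Lemma \ref{ode}
applies on $\tau^{-1}(V)$ to the forms $(f\tau)^*\chi'$ and
$(f\tau)^*\kappa'$, and produces functions $u_1$ and $w_1=Pu_1$. Over $U$ the
map $\tau$ is a finite Riemannian covering, and $u_1=\pm u\circ\tau$ with a
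locally constant sign. Hence $|w_1|=|w|\circ\tau>0$ on the dense subset
$\tau^{-1}(U)$ of $\tau^{-1}(V)$. The zero set of $w_1$ is open, so it is
empty.

On the other hand, $\tau$ sends each leaf in $\tau^{-1}(V\setminus U)$ into a
leaf of dimension less than $p$. The $p$-form $(f\tau)^*\chi'$ therefore
vanishes along these leaves, that is, $u_1=0$ on $\tau^{-1}(V\setminus U)$.
This set is a union of leaf closures, so $w_1$ vanishes on it too. It must be
empty, and $U=V$.
\end{proof}

We write $\varepsilon(f,V)=\sgn\lambda$. If $\F'$ is regular, then $V=M$ is
the only component, and we write $\varepsilon(f)$. By \eqref{mu}, this is the
sign of the map induced by $\mu f^*$ on the top-degree cohomology of
$d-\kappa\wedge$. So $\varepsilon(f)=1$ means that $f$ preserves the
transverse orientation in the sense of \cite{HR}.

\begin{corollary}\label{alvarez}
Let $f$ be a smooth foliated map of nonzero degree between foliations of the
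same codimension. If $\F'$ is regular, then $\F$ is regular and
$f^*[\kappa']=[\kappa]$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{jacobian} with $V=M$.
\end{proof}

\subsection{Invariance of the signature of a singular foliation}

In the situation of Proposition \ref{jacobian}, define
$f^\sharp_V:\Omega_c(M'_0,\F')\to\Omega_c(M_0,\F)$ by
\[
f_V^\sharp\alpha=\mu^{1/2}f^*\alpha\ \text{ on }V,\qquad
f_V^\sharp\alpha=0\ \text{ on }M_0\setminus V .
\]
This is well defined because $f|_V$ is proper and $V\subset M_0$. The two
identities in \eqref{mu} give
\begin{equation}\label{sharp}
\widetilde d\,f_V^\sharp=f_V^\sharp\,\widetilde d{}',\qquad
A_\F(f_V^\sharp\alpha,f_V^\sharp\beta)=\lambda\,A_{\F'}(\alpha,\beta).
\end{equation}
Thus $f_V^\sharp$ carries definite subspaces injectively to definite
subspaces, and
\begin{equation}\label{ineq}
b^{\pm}(\F)\ \ge\ b^{\pm\varepsilon(f,V)}(\F').
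\end{equation}

\begin{corollary}\label{independent}
The numbers $b^\pm(\F)$ do not depend on the Riemannian structure, the
resolution or the tense metric.
\end{corollary}

\begin{proof}
Apply \eqref{ineq} in both directions to the identity map, using two sets of
choices. Here $u>0$, so $\lambda=1$.
\end{proof}

\begin{theorem}\label{singular}
Let $\F$ and $\F'$ be transversely oriented singular Riemannian foliations of
closed connected manifolds. Suppose that there are smooth foliated maps
$f:M\to M'$ and $g:M'\to M$ of nonzero degree; for instance, $f$ and $g$ may
be mutually inverse foliated homotopy equivalences. Then the codimensions
agree, and for every essential component $V$ of $f^{-1}(M'_0)$,
\[
b^\pm(\F)=b^{\pm\varepsilon(f,V)}(\F'),\qquad
\sigma(M,\F)=\varepsilon(f,V)\,\sigma(M',\F').
\]
The component $V$ is unique unless $b^+(\F)=b^-(\F)=0$.
\end{theorem}

\begin{proof}
By Sard's theorem $df$ is invertible on a nonempty open set, and hence at some
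point of $M_0$. There it embeds the tangent space of a $p$-dimensional leaf in
that of a leaf of $\F'$, so $p\le p'$. By symmetry $p=p'$, and the
codimensions agree.

Inequality \eqref{ineq} for $g$ shows that
$b^+(\F')+b^-(\F')\ge b^+(\F)+b^-(\F)$. So both inequalities \eqref{ineq} for
$f$ are equalities. Finally, the images of the maps $f_V^\sharp$ for different
$V$ have disjoint supports, and so are orthogonal for $A_\F$. If there are $k$
essential components, the rank of $A_\F$ is thus at least $k$ times that of
$A_{\F'}$. The ranks are equal, so $k=1$ unless they vanish.
\end{proof}

\section{Invariance under ordinary homotopy equivalences}\label{ordinary}

In this section all foliations are regular.

\subsection{Local coefficient equivalences}

By a local system we always mean one of finite-dimensional real vector spaces.

\begin{definition}
A continuous map $f:X\to X'$ is a \textbf{local coefficient equivalence} if
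$f^*:H^*(X';\V)\to H^*(X;f^*\V)$ is bijective for every local system $\V$ on
$X'$.
\end{definition}

Homotopy equivalences have this property. If $X'$ is simply connected, it only
says that $f$ is an isomorphism on real cohomology. A local coefficient
equivalence $f:M\to M'$ between closed connected $n$-manifolds has nonzero
degree. Indeed, $H^n(M;f^*o_{M'})\neq0$, which forces $f^*o_{M'}\cong o_M$,
and $f^*$ is then an isomorphism on this top cohomology group.

The next lemma combines two classical arguments: the injectivity of maps of
nonzero degree, due to Hopf, and the lowest-degree argument from the
comparison theorem for spectral sequences \cite{Ze}. Its point is that nothing
is assumed about the map on fibres. The cohomology of an orbifold is that of
its underlying space; it is computed by orbifold forms and satisfies
Poincar\'e duality \cite{Sa}.

\begin{lemma}\label{top}
Let $\pi':N'\to W'$ be a fibre bundle of closed connected manifolds with
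connected fibres. Let $X$ be a compact connected orbifold without boundary,
with $\dim X=\dim W'$, and let $g:X\to W'$ be smooth. Suppose that
$F:N\to N'$ and $\pi:N\to X$ are continuous and satisfy $\pi'F=g\pi$. If $F$
is a local coefficient equivalence, then so is $g$.
\end{lemma}

\begin{proof}
The pulled-back bundle $Y=X\times_{W'}N'$ is a compact connected orbifold of
dimension $m=\dim N'$. The map $F$ factors as
$N\xrightarrow{a}Y\xrightarrow{b}N'$. Let $o=o_{N'}$. Since $a^*b^*$ is
bijective on $H^m(N';o)=\R$, we have $H^m(Y;b^*o)\ne0$. By Poincar\'e duality,
$b^*o$ is the orientation bundle of $Y$. So $H^m(Y;b^*o)$ is one-dimensional,
and $a^*$ is injective on it.

Let $\V$ be a local system on $N'$, and let $0\ne c\in H^k(Y;b^*\V)$. Duality
provides $c'\in H^{m-k}(Y;b^*(\V^*\otimes o))$ with $c\cup c'\ne0$ in
$H^m(Y;b^*o)$. Then $a^*c\cup a^*c'\neq0$, and so $a^*c\ne0$. Thus $a^*$ is
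injective. Since $a^*b^*$ is bijective, $b$ is a local coefficient
equivalence.

Let $Z$ be the mapping cylinder of $g$, and pull $N'$ back to a bundle over
$Z$. Its restriction to $X$ is $Y$. Let $\mathcal H^j$ be the local system
formed by the real cohomology of the fibres in degree $j$; thus
$\mathcal H^0=\R$. For each local system $\V$ on $W'$, the relative
Leray--Serre spectral sequence has
\[
E_2^{i,j}=H^i(Z,X;\V\otimes\mathcal H^j).
\]
It converges to zero because $b$ is a local coefficient equivalence. If $g$
were not one, we could take the least $i$ such that $H^i(Z,X;\V)\ne0$ for some
$\V$. For this $\V$, all columns to the left of the $i$-th vanish. So
$E_2^{i,0}\neq0$ survives to $E_\infty$, a contradiction.
\end{proof}

\subsection{Maps to a transversely parallelizable foliation}

Let $(N,\G)$ and $(N',\G')$ be transversely oriented Riemannian foliations of
closed connected manifolds, with the same dimension $p$ and the same
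codimension, and with normal bundles $Q$ and $Q'$. Assume that $\G'$ is
transversely parallelizable. Let $\pi':N'\to W'$ be its fibration by leaf
closures, and let $\omega^1,\dots,\omega^m$ be a basic frame of $Q'^*$. Basic
functions on $N'$ are then functions on $W'$.

\begin{proposition}\label{structure}
Let $F:N\to N'$ be a smooth foliated map of nonzero degree. Then all leaf
closures of $\G$ have the same dimension, and at every point $dF$ induces an
isomorphism
\[
T\overline\G/T\G\longrightarrow T\overline{\G'}/T\G'.
\]
\end{proposition}

\begin{proof}
Let $\mathcal C$ be the sheaf of (M1) for $\G$, and let $r$ be its rank. Let
$r'$ be the rank of $T\overline{\G'}/T\G'$.

We first show that the map $e_x:\mathcal C_x\to Q'_{F(x)}$ given by
$Y\mapsto dF(Y_x)$ is injective for every $x$. Let $Y$ be a section of
$\mathcal C$ on a connected open set, and put $y^a=(F^*\omega^a)(Y)$. Write
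$d\omega^a=\sum_{b<c}k^a_{bc}\,\omega^b\wedge\omega^c$. The forms
$F^*\omega^a$ are basic on $N$, hence invariant under $Y$. Cartan's formula
gives
\[
dy^a=-\sum_{b<c}(k^a_{bc}\circ F)\,
\bigl(y^b\,F^*\omega^c-y^c\,F^*\omega^b\bigr).
\]
This system is linear and homogeneous, so $dF(Y)$ vanishes everywhere if it
vanishes at one point. Therefore $\dim\ker e_x$ is locally constant, hence
constant. Now choose $x$ at which $dF$ is invertible. Near $x$ the map
$dF:Q\to Q'$ is onto, and so it is injective. A germ in $\ker e_x$ then
vanishes near $x$. Thus all the maps $e_x$ are injective.

By (M1), every leaf closure of $\G$ has dimension $p+r$, and $dF$ is injective
on $T\overline\G/T\G$. Since $F$ sends leaf closures into leaf closures, it
remains to prove that $r\ge r'$.

Cover $N'$ by finitely many submersions $\phi_i$ defining $\G'$. The critical
values of the maps $\phi_iF$ form null sets, and their saturation is null
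because the holonomy pseudogroup is countably generated. We may therefore
choose a regular value $y$ of $F$ such that $F$ is transverse to the leaf $L'$
through $y$.

Let $L$ be a leaf of $\G$ in $F^{-1}(L')$. We claim that $F:L\to L'$ is proper
for the leaf topologies. Let $D\subset L'$ be a compact subset of a plaque
$\phi_i^{-1}(t)$. By transversality, $S=(\phi_iF)^{-1}(t)$ is an embedded
$p$-dimensional submanifold of $N$, and it is tangent to $\G$. So the leaf
topology agrees on $S$ with the induced topology, and $L\cap S$ is a union of
components of $S$. As $F^{-1}(D)$ is a compact subset of $S$, the set
$L\cap F^{-1}(D)$ is compact in $L$. This proves the claim.

The transverse orientations and the isomorphism $F^*o_{N'}\cong o_N$ now define
$\deg(F|_L)$. Along $L$ the map $dF:Q\to Q'$ is invertible, so its sign is
constant. Counting the points of $F^{-1}(y)$ leaf by leaf, we get
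\[
0\neq\deg F=\sum_L\pm\deg(F|_L),
\]
where $L$ runs over the finitely many leaves that meet $F^{-1}(y)$. Some $L$
therefore maps onto $L'$. By compactness $\overline L$ maps onto
$\overline{L'}$, and Sard's theorem gives $p+r\ge p+r'$.
\end{proof}

\begin{proposition}\label{parallel}
Let $F:N\to N'$ be a smooth foliated local coefficient equivalence. Then
$F^*:H^*_\theta(N',\G')\to H^*_{F^*\theta}(N,\G)$ is an isomorphism for every
closed basic one-form $\theta$ on $N'$.
\end{proposition}

\begin{proof}
By Proposition \ref{structure} and (M3), $X=N/\overline\G$ is a compact
orbifold with $\dim X=\dim W'$. Let $\pi:N\to X$ be the projection. The map
$\pi'F$ descends to a smooth map $g:X\to W'$, which is a local coefficient
equivalence by Lemma \ref{top}.

The basic one-forms on $N'$ are the sections of the trivial bundle over $W'$
with frame $\omega^1,\dots,\omega^m$. This bundle contains $T^*W'$. Choosing a
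complement $E$, we obtain
\[
\Omega(N',\G')=\Omega(W';\Lambda E).
\]
Write $d_\theta=D_0+D_1+D_2$, where $D_i$ raises the degree in $W'$ by $i$. By
the Leibniz rule, $D_1$ is a connection on $\Lambda E$, while $D_0$ and $D_2$
are tensorial. The equation $d_\theta^2=0$ gives
\[
D_0^2=0,\qquad D_0D_1+D_1D_0=0,\qquad D_1^2=-D_0D_2-D_2D_0 .
\]
So $D_0$ is parallel and has constant rank, and $D_1$ induces a flat
connection on the cohomology bundles $\V^j$ of $(\Lambda E,D_0)$. Filtering by
the degree in $W'$ gives a spectral sequence
\begin{equation}\label{ss}
E_2^{i,j}=H^i(W';\V^j)\ \Longrightarrow\ H^{i+j}_\theta(N',\G').
\end{equation}

We claim that the map
\begin{equation}\label{pullback}
\Omega(X;g^*\Lambda E)\longrightarrow\Omega(N,\G),\qquad
\alpha\otimes g^*s\longmapsto\pi^*\alpha\wedge F^*s,
\end{equation}
is bijective. By a partition of unity, it is enough to check this over an open
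set $O\subset W'$ on which $E$ has a frame $\xi^1,\dots,\xi^r$. By Proposition
\ref{structure}, the basic forms $F^*\xi^a$ restrict to a coframe of
$T\overline\G/T\G$. A $\G$-basic form on $(\pi'F)^{-1}(O)$ therefore has a
unique expansion $\sum_I\alpha_I\wedge F^*\xi^I$ in which the $\alpha_I$ are
annihilated by contraction with $T\overline\G$. The given form, the forms
$F^*\xi^a$ and the distribution $T\overline\G$ are all invariant along $\G$
and under $\mathcal C$. By uniqueness, so are the $\alpha_I$. Since $T\G$ and
$\mathcal C$ span $T\overline\G$, the $\alpha_I$ are $\overline\G$-basic; that
is, they are forms on $X$. This proves the claim.

Under \eqref{pullback}, $d_{F^*\theta}$ corresponds to the pullback of
$D_0+D_1+D_2$ by $g$, since both operators obey the Leibniz rule and they
agree on the sections $g^*s$. So there is a spectral sequence with
$E_2^{i,j}=H^i(X;g^*\V^j)$ converging to $H^*_{F^*\theta}(N,\G)$. The map
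$F^*$ induces a morphism from \eqref{ss} to this spectral sequence, equal to
$g^*$ on $E_2$. As $g^*$ is bijective and the filtrations are finite, the
result follows.
\end{proof}

\subsection{Invariance of basic cohomology and signature}

\begin{theorem}\label{main}
Let $\F$ and $\F'$ be transversely oriented Riemannian foliations of the same
codimension on closed connected manifolds $M$ and $M'$. Let $f:M\to M'$ be a
smooth foliated map. Suppose that $f$ is an ordinary homotopy equivalence or,
more generally, that $\dim M=\dim M'$ and $f$ is a local coefficient
equivalence. Then:
\begin{enumerate}
\item $f^*:H^*_\theta(M',\F')\to H^*_{f^*\theta}(M,\F)$ is an isomorphism for
every closed basic one-form $\theta$ on $M'$;
\item $f^*[\kappa']=[\kappa]$, and $\mu^{1/2}f^*$ induces an isomorphism
$\widetilde H^*(M',\F')\to\widetilde H^*(M,\F)$, where $\mu$ is the function
in \eqref{mu};
\item $\sigma(M,\F)=\varepsilon(f)\,\sigma(M',\F')$.
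\end{enumerate}
If $f$ is only continuous, the same conclusions hold for any smooth foliated
map homotopic to $f$, and such a map exists.
\end{theorem}

\begin{proof}
Let $K=SO(q)$, with Lie algebra $\mathfrak k$. Let $(N',\G')$ be the bundle of
oriented orthonormal frames of the normal bundle of $\F'$, with its lifted
foliation and its basic connection form $\varpi'$. Put $N=f^*N'$, and let
$F:N\to N'$ be the natural $K$-equivariant map. Both manifolds are closed and
connected.

The product foliation $\F\times\G'$ cuts out on $N\subset M\times N'$ a
foliation $\G$ of dimension $p$. Its tangent bundle is the horizontal lift of
$T\F$ for the connection $\varpi=F^*\varpi'$. The map $F$ is foliated, so
$\varpi$ is $\G$-basic. Adding $|\varpi|^2$ to the transverse metric of $\F$
makes $\G$ Riemannian. It is transversely oriented and has the same
codimension as $\G'$.

For a local system on $N'$, its cohomology along the fibres of $N'\to M'$
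forms local systems on $M'$. Their pullbacks by $f$ are the corresponding
systems for $N\to M$. Comparing the Leray spectral sequences, we see that $F$
is a local coefficient equivalence. By Proposition \ref{parallel}, $F^*$ is an
isomorphism on the basic cohomology twisted by the lift of $\theta$. By
averaging over $K$, the same holds for the subcomplexes of $K$-invariant
forms. Let $\widehat C$ be the mapping cone of $F^*$ on these subcomplexes; it
is acyclic. Let $C$ be the mapping cone of
\[
f^*:(\Omega(M',\F'),d_\theta)\longrightarrow(\Omega(M,\F),d_{f^*\theta}).
\]

The connection $\varpi$ identifies the $K$-invariant basic forms on $N$ with
the basic forms on $M$ with values in $N\times_K\Lambda\mathfrak k^*$. Filter
them by the degree in $M$. Up to sign, the differential on $E_0$ is the
fibrewise Chevalley--Eilenberg differential of $\mathfrak k$. The cohomology
$H^*(\mathfrak k)$ is represented by $K$-invariant elements, so
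\[
E_1=\Omega(M,\F)\otimes H^*(\mathfrak k),\qquad d_1=d_{f^*\theta}\otimes1 .
\]
The same holds on $N'$, and $F^*$ induces $f^*\otimes1$ on $E_1$. Hence
$\widehat C$, filtered by the degree in $C$, has a spectral sequence with
$E_2^{i,j}=H^i(C)\otimes H^j(\mathfrak k)$. If $H^*(C)$ were nonzero, its
lowest nonzero group would survive in the row $j=0$, contradicting the
acyclicity of $\widehat C$. This proves (1).

The map $f$ has nonzero degree, so Corollary \ref{alvarez} gives
$f^*[\kappa']=[\kappa]$. By \eqref{mu}, multiplication by $\mu^{1/2}$ is an
isomorphism of complexes from $d_{-f^*\kappa'/2}$ to $\widetilde d$. Together
with (1) for $\theta=-\kappa'/2$, this proves (2). When $4\mid q$, the
isomorphism in (2) multiplies the form \eqref{form} by $\lambda$, according to
\eqref{sharp}. This proves (3). The last assertion follows from Theorem
\ref{smoothing}, since the hypothesis on $f$ depends only on its homotopy
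class.
\end{proof}

\section{Examples}\label{examples}

\subsection{Theorem \ref{main} fails for singular foliations}

By Corollary \ref{alvarez}, regularity of $\F$ in Theorem \ref{main} follows,
for smooth $f$, from that of $\F'$. Regularity of $\F'$ cannot be dropped.

\begin{theorem}\label{counter}
For every $k\ge1$ there are transversely oriented singular Riemannian
foliations $\F$ and $\F'$ of codimension $4k$ on $S^{4k+1}$, with $\F$
regular, and a smooth foliated map $f:(S^{4k+1},\F)\to(S^{4k+1},\F')$ that is
homotopic to the identity, such that $\sigma(S^{4k+1},\F)=1$ and
$\sigma(S^{4k+1},\F')=0$.
\end{theorem}

\begin{proof}
Regard $S^{4k+1}$ as the unit sphere of $\C\times\C^{2k}$, with coordinates
$(z_0,z)$. Let $\F$ be the Hopf foliation; its signature is that of
$\C P^{2k}$, which is $1$. Let $\F'$ consist of the orbits of the circle
action that rotates $z_0$ and fixes $z$. Its regular stratum is the product of
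a circle leaf with an open ball. On the ball $\kappa'$ is exact, so every
$\widetilde d$-closed basic form of positive degree is $\widetilde d$-exact.
By Lemma \ref{finite}, $A_{\F'}=0$.

Choose smooth real functions $a,b$ on $[0,1]$ such that $a=0$ on
$[0,\frac12]$, $a=1$ near $1$, $b=0$ on $[\frac12,1]$ and $b(0)=1$. Put
\[
\Phi(z_0,z)=\bigl(a(|z_0|^2)\,z_0+b(|z_0|^2),\ \overline{z_0}\,z\bigr).
\]
The second component vanishes only if $z_0=0$ or $z=0$, and in these cases the
first component is $1$ or $z_0$, respectively. So $f=\Phi/|\Phi|$ is a smooth
map. Along a Hopf circle, the second component of $\Phi$ and the modulus of
the first are constant. Hence $f$ is foliated. The only preimage of $(i,0)$ is
$(i,0)$. There $df$ is the identity in the direction of $z_0$ and
multiplication by $-i$ on $\C^{2k}$. Thus $f$ has degree one, and is homotopic
to the identity.
\end{proof}

\subsection{The other hypotheses}

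The first example shows that Theorem \ref{main} applies to pairs of foliations
that Theorem \ref{HRthm} does not reach. The map is of the type studied by
A. Meyerhoff and T. Petrie \cite{MP}.

\begin{example}
Let $S(a_0,a_1,a_2)$ be $S^5\subset\C^3$, foliated by the orbits of the circle
action with weights $a_j$. Normalizing
\[
(z_0,z_1,z_2)\longmapsto(\overline{z_0}\,z_1,\ z_0^3+z_1^2,\ z_2)
\]
gives an equivariant map $f:S(2,3,1)\to S(1,6,1)$. The point $(0,1,0)$ has
three positive and two negative preimages. So $f$ has degree one and is a
homotopy equivalence.

The two foliations are not foliated homotopy equivalent. Let
$h:S(1,6,1)\to S(2,3,1)$ be a smooth foliated map. Let $\eta$ and $\eta'$ be
invariant one-forms on its source and target, with integral $1$ over every
free orbit. Both $\eta\wedge(d\eta)^2$ and $\eta'\wedge(d\eta')^2$ have
integral $1/(a_0a_1a_2)=1/6$. Since $h^*d\eta'$ is basic, the average of
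$h^*\eta'$ over the circle is $c\eta+\beta$, with $c$ constant and $\beta$
basic. Integrating $h^*(\eta'\wedge(d\eta')^2)$ gives $\deg h=c^3$. Now
integrate $h^*\eta'$ over the orbit with isotropy $\Z/6$. The result is $c/6$.
It lies in $\frac12\Z\cup\frac13\Z$, because the isotropy groups of the target
have order $1$, $2$ or $3$. Hence $c\ne\pm1$, and $h$ is not a homotopy
equivalence.
\end{example}

\begin{example}
The codimensions in Theorem \ref{main} must be assumed equal. The identity of
$\C P^2\times S^4$ is a foliated map from the foliation by points to the
foliation by spheres $S^4$. The basic signatures are $0$ and $1$.
\end{example}

\begin{example}
The map must be foliated, and constant coefficients do not suffice. Consider
the free action
\[
(s,t)\cdot(z_1,z_2,w_1,w_2)=(sz_1,\,st^2z_2,\,tw_1,\,stw_2)
\]
of $T^2$ on $S^3\times S^3$, familiar from the theory of biquotients. The
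quotient $B$ has real cohomology ring
\[
\R[x,y]/\bigl(x(x+2y),\,y(x+y)\bigr),
\]
where $x,y$ are the Euler classes of the torus bundle. Since $x^2=2y^2$ and
$xy=-y^2$, the intersection form is definite and $\sigma(B)=\pm2$. The product
of two Hopf actions on the same manifold has quotient $S^2\times S^2$, of
signature zero. So a homotopy equivalence that is not foliated need not
preserve the basic signature.

Next, foliate $M=S^3\times S^3\times S^1$ by the fibres of the projection to
$B$. Let $\iota$ act by complex conjugation on $S^3\times S^3$ and by the
half-turn on $S^1$. This involution is free, foliated and isotopic to the
identity. The foliated covering $M\to M'=M/\iota$ is therefore an isomorphism
on real cohomology. On $H^*(B)$, however, $\iota$ changes the signs of $x$ and
$y$. It preserves the orientation of $B$, so the induced foliation $\F'$ is
transversely oriented. This foliation is taut and has no basic cohomology in
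degree two. Thus $\sigma(M',\F')=0$, whereas $\sigma(M,\F)=\pm2$.
\end{example}

\end{document}
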